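\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Strong invariance principle]{A short proof of the strong invariance
principle\\ for nonconventional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Kifer proved that a nonconventional sum
$\sum_{n\le t}F(X(q_1(n)),\dots,X(q_\ell(n)))$ over a mixing process splits
into $\ell$ components, each of which stays almost surely within
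$O(t^{\frac12-\alpha})$ of a multiple of a Brownian motion. We give a short
self-contained proof which needs no big and small blocks and no computation of
the asymptotic variance. Each component differs from a martingale by a sequence
bounded in $L^s$ for some $s>2$, and the quadratic variation of this martingale
is controlled by an elementary weak law of large numbers. The argument works
under weaker mixing conditions than the original one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Averages taken along several sequences of times came into ergodic theory with
the study of multiple recurrence (see \cite{Be} and \cite{Fu}). Their
probabilistic counterparts are the nonconventional sums
\begin{equation}\label{1.1}
\Xi(t)=\sum_{1\le n\le t}\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big),
\end{equation}
where $X$ is a mixing vector process, $F$ is locally H\"older continuous,
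$\bar F$ is a centering constant, $q_u(n)=un$ for $u\le k$, and the other
$q_u$ grow faster. The summands are in general neither stationary nor weakly
dependent, since the $n$-th and the $2n$-th may share a variable. Kifer and
Varadhan \cite{KV} nevertheless proved a functional central limit theorem, by
splitting $\Xi$ into components $\Xi_1,\dots,\Xi_\ell$ which are close to
martingales. Kifer \cite{Ki1} then showed that each $\Xi_i$ can be coupled with
a Brownian motion $B_i$ so that
$\Xi_i(t)-\sigma_iB_i(t)=O(t^{\frac12-\alpha})$ almost surely.

The proof in \cite{Ki1} follows the method of Philipp and Stout \cite{PS}. It
cuts the sum into alternating big and small blocks of growing lengths, replaces
the summands by conditional expectations of growing precision, and bounds four
separate errors almost surely. It then needs a strong law for the squares of
the big blocks and a computation of the variance with a rate. Its main
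dependence estimate is quoted from \cite{KV}. The sequel \cite{Ki2} approximates
the whole sum $\Xi$ when $k=\ell$ and the mixing is faster, and it reuses this
construction. We know of no earlier proof that avoids it.

We will show that three observations make most of this work unnecessary. First,
the series $\sum_jE(Y_j|\cG_n)$, formed from the unmodified summands $Y_j$ of
$\Xi_i$, is a martingale whose distance from $\Xi_i(n)$ is bounded in $L^s$ with
$s>2$. One use of the Borel--Cantelli lemma disposes of this single error.
Secondly, the quadratic variation has to be estimated only in $L^1$ and only
with some power saving. At that precision $F$ may be replaced by a product of
bounded Lipschitz functions, for which a covariance inequality suffices.
Thirdly, the same estimate shows that the approximate variances form a Cauchy
sequence. This gives the limiting variance and a rate of convergence to it at
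no extra cost.

The tools themselves are not new. The martingale is Gordin's \cite{Go}, in the
nonstationary form found in \cite{PS} and \cite{Vo}. The splitting of $F$, the
choice of filtration, and the use of Kolmogorov's continuity argument to bound
conditional expectations come from \cite{KV}; we reprove the part we need.
Martingale approximations without blocks were used for other questions about
(\ref{1.1}) in \cite{KV}, \cite{HK} and \cite{Ha}. Proposition \ref{prop3.2}
below is related to the law of large numbers in \cite{Ki3} and to the treatment
of product functions in \cite{Ha}. Comparing a quadratic variation with squared
block sums is a device of \cite{PS}. The use of the Skorokhod embedding is due
to Strassen \cite{St2}, and it is known that $L^1$ estimates of variances
suffice for strong approximation (see \cite{Eb} and Theorem 3.2 in the arXiv
version of \cite{Ki2}). Our contribution is the shorter route through these
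tools. Apart from textbook facts, we quote only the embedding theorem and the
von Bahr--Esseen inequality, both stated in Section \ref{sec4}.

\section{Preliminaries and main results}\label{sec2}

We work in the setting of \cite{Ki1}. Let $X(n)$, $n\ge0$, be random vectors in
$\bbR^\wp$ on a probability space $(\Omega,\cF,P)$. Let $\cF_{a,b}$,
$-\infty\le a\le b\le\infty$, be sub-$\sigma$-algebras which increase with the
interval $[a,b]$. Put $X_r(n)=E(X(n)|\cF_{n-r,n+r})$ and
\begin{equation}\label{2.1}
\beta_q(r)=\sup_{n\ge0}\|X(n)-X_r(n)\|_q,\qquad
\varpi_{q,p}(r)=\sup\|E(g|\cF_{-\infty,n})-Eg\|_p.
\end{equation}
The last supremum is over $n\ge0$ and over real $\cF_{n+r,\infty}$-measurable
$g$ with $\|g\|_q\le1$. The only stationarity we assume is that each $X(n)$ has
the same law $\mu$, and that the law $\mu_{n-n'}$ of $(X(n),X(n'))$ depends only
on $n-n'$. Write $\gamma_a=\|X(0)\|_a$.

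The function $F:(\bbR^\wp)^\ell\to\bbR$ satisfies, for some $K,\iota>0$ and
$\kappa\in(0,1]$,
\begin{equation}\label{2.2}
|F(x)|\le K(1+|x|)^\iota,\qquad
|F(x)-F(y)|\le K(1+|x|+|y|)^\iota|x-y|^\kappa.
\end{equation}
The functions $q_1(n)<\dots<q_\ell(n)$ are strictly increasing and take
nonnegative integer values on the positive integers. We have $q_u(n)=un$ for
$u\le k$, while for $u>k$, some $\eta>0$ and every $\epsilon>0$,
\begin{equation}\label{2.3}
q_u(n+1)-q_u(n)\ge n^\eta\quad(n\ge2),\qquad
\liminf_{n\to\infty}\big(q_u(\epsilon n)-q_{u-1}(n)\big)>0.
\end{equation}
We may and do take $\eta<1$.

Let $\bar F_i(x_1,\dots,x_i)$ be the integral of $F$ with respect to $\mu$ in
each of the variables $x_{i+1},\dots,x_\ell$. Thus $\bar F_\ell=F$, and
$\bar F=\bar F_0$ is the constant in (\ref{1.1}). The functions
$F_i=\bar F_i-\bar F_{i-1}$ satisfy
\begin{equation}\label{2.4}
\int F_i(x_1,\dots,x_i)\,d\mu(x_i)=0,
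\end{equation}
and $\Xi=\Xi_1+\dots+\Xi_\ell$, where
\[
\Xi_i(t)=\sum_{1\le n\le t}F_i(X(q_1(n)),\dots,X(q_i(n))).
\]

\begin{assumption}\label{ass2.1}
Let $d=(\ell-1)\wp$. There are $p,q,m\in[1,\infty]$ and $\delta\in(0,\kappa]$
such that $d/p<\kappa$, the moments $\gamma_m$ and $\gamma_{q\iota}$ are finite,
and
\begin{equation}\label{2.5}
\sum_{r=1}^\infty\big(\varpi_{q,p}(r)+\beta_q(r)^\delta\big)<\infty,\qquad
\frac1p+\frac{\iota+1}m+\frac\delta q<\frac12.
\end{equation}
\end{assumption}

\begin{theorem}\label{thm2.2}
Under Assumption \ref{ass2.1} the limits
$\sigma_i^2=\lim_{t\to\infty}t^{-1}E\,\Xi_i(t)^2$ exist. There are $\alpha>0$
and standard Brownian motions $B_1,\dots,B_\ell$, defined on the product of
$(\Omega,\cF,P)$ with the Lebesgue space $[0,1]^\ell$, such that for
$i=1,\dots,\ell$,
\begin{equation}\label{2.6}
\Xi_i(t)-\sigma_iB_i(t)=O(t^{\frac12-\alpha})\quad\text{a.s. as }t\to\infty.
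\end{equation}
\end{theorem}

As in \cite{Ki1}, nothing is claimed about the joint law of the $B_i$.
Strassen's law of the iterated logarithm for Brownian motion \cite{St1} passes
through (\ref{2.6}) and gives the following consequence, also drawn in
\cite{Ki1}.

\begin{corollary}\label{cor2.3}
Let $\cK_i$ consist of the absolutely continuous functions $x$ on $[0,1]$ with
$x(0)=0$ and $\int_0^1\dot x^2\le\sigma_i^2$. Almost surely, the functions
$u\mapsto(2t\ln\ln t)^{-1/2}\Xi_i(tu)$ are relatively compact in the uniform
norm as $t\to\infty$, and their set of limit points is $\cK_i$. The
corresponding functions for $\Xi$ are also relatively compact, and their limit
points lie in $\cK_1+\dots+\cK_\ell$.
\end{corollary}

Theorem \ref{thm2.2} contains Theorem 2.2 of \cite{Ki1}. The hypotheses there
are that $0<\delta<\kappa-d/p$, that $\gamma_m$ and $\gamma_{2q(\iota+2)}$ are
finite, and that
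\[
\sum_r r^\delta\varpi_{q,p}(r)<\infty,\qquad
\sum_r(r\beta_q(r))^\delta<\infty,\qquad
\frac1p+\frac{\iota+2}m+\frac\delta q\le\frac1{2+\delta}.
\]
These imply Assumption \ref{ass2.1} with the same parameters. So does the
assumption made in \cite{KV} for the central limit theorem. In particular, the
dynamical systems and Markov chains discussed in those papers are covered.

The proof is arranged as follows. Section \ref{sec3} contains the two estimates
that use mixing: the martingale approximation, and a weak law of large numbers
for products of two summands. In Section \ref{sec4} we combine them to estimate
the quadratic variation, and then embed the martingale in a Brownian motion.

\section{Martingale approximation and a law of large numbers}\label{sec3}

From now on $i$ is fixed, and we write
\[
Y_n=F_i(X(q_1(n)),\dots,X(q_i(n))),\qquad S_n=\Xi_i(n),\qquad
\ve(r)=\varpi_{q,p}(r)+\beta_q(r)^\delta.
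\]
The letter $C$ denotes constants which depend only on the data of Section
\ref{sec2}. Since $\varpi_{q,p}$ is nondecreasing in $p$ and the inequalities
involving $p$ are strict, we may assume that $p<\infty$. Fix $s\in(2,4]$ with
\[
\frac1p+\frac{\iota+1}m+\frac\delta q\le\frac1s.
\]
Note that $m>2\iota+2$ and $p>d$.

The function $F_i$ inherits (\ref{2.2}) with another constant. It also satisfies
(\ref{2.2}) with $\delta$ in place of $\kappa$, as one sees by using the growth
bound when $|x-y|>1$. By Jensen's inequality the vectors $X_r(n)$ are bounded in
$L^m$ and in $L^{q\iota}$. Let $Y_n^{(r)}$ be obtained from $Y_n$ by replacing
$X$ with $X_r$. H\"older's inequality gives
\begin{equation}\label{3.1}
\|Y_n\|_s\le C,\qquad \|Y_n-Y_n^{(r)}\|_s\le C\beta_q(r)^\delta.
\end{equation}

Strict monotonicity gives $q_u(n')-q_u(n)\ge n'-n$ for $n'\ge n$. Moreover,
there is $n_0\ge6\ell$ such that for $2\le u\le\ell$,
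\begin{equation}\label{3.2}
q_u(n)-q_{u-1}(n')\ge n/2\qquad\text{if }n\ge n_0\text{ and }
n'\le n+n/(2\ell).
\end{equation}
For $u\le k$ this is immediate. For $u>k$ and large $n$, (\ref{2.3}) with
$\epsilon=1/2$ gives $q_u(n)>q_{u-1}(2n)\ge q_{u-1}(n')+2n-n'$.

Let $\cG_0$ be the trivial $\sigma$-algebra, and let
$\cG_n=\cF_{-\infty,q_i(n)}$ for $n\ge1$.

\begin{proposition}\label{prop3.1}
The series $M_n=\sum_{j\ge1}\big(E(Y_j|\cG_n)-EY_j\big)$ converges in $L^s$. It
defines a $(\cG_n)$-martingale with $M_0=0$ and
\begin{equation}\label{3.3}
\sup_n\|S_n-M_n\|_s<\infty.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that
\begin{align}
\|Y_j-E(Y_j|\cG_n)\|_s&\le C\ve(n-j)&&\text{if }1\le j<n,\label{3.4}\\
\|E(Y_j|\cG_n)\|_s&\le C\ve([(j-n)/6])&&\text{if }n\ge0,\ j\ge n+n_0.\label{3.5}
\end{align}
Indeed, these bounds are summable in $j$, uniformly in $n$, and the remaining
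$n_0$ values of $j$ are covered by (\ref{3.1}). The case $n=0$ shows that
$\sum|EY_j|<\infty$. Hence the series converges, it is a martingale because each
of its terms is one, and (\ref{3.3}) follows from
\[
M_n-S_n=\sum_{j>n}E(Y_j|\cG_n)-\sum_{j\le n}\big(Y_j-E(Y_j|\cG_n)\big)
-\sum_{j\ge1}EY_j.
\]

The bound (\ref{3.4}) follows from (\ref{3.1}), since $Y_j^{(n-j)}$ is
$\cG_n$-measurable.

To prove (\ref{3.5}), put $r=[(j-n)/6]$, $t=q_i(j)$ and
$\cG=\cF_{-\infty,t-2r}\supset\cG_n$. Write $Y_j^{(r)}=F_i(V,Z)$, where
$Z=X_r(t)$ and $V$ consists of the first $i-1$ arguments. By (\ref{3.2}) we have
$q_u(j)\le t-3r$ for $u<i$. So $V$ is $\cG$-measurable, while $Z$ is
$\cF_{t-r,\infty}$-measurable. Using a regular conditional distribution of $Z$
given $\cG$, define
\[
f(v)=EF_i(v,Z),\qquad h(v)=E(F_i(v,Z)|\cG)-f(v).
\]
Then $h$ is a.s. continuous and $E(Y_j^{(r)}|\cG)=f(V)+h(V)$. By (\ref{2.4}) and
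H\"older's inequality,
\[
|f(v)|=\big|E\big(F_i(v,Z)-F_i(v,X(t))\big)\big|\le C\ve(r)(1+|v|)^\iota,
\]
so $\|f(V)\|_s\le C\ve(r)$. In view of (\ref{3.1}), it remains to prove the same
bound for $h(V)$.

The definition of $\varpi_{q,p}$ and (\ref{2.2}) give
\begin{align*}
\|h(v)\|_p&\le C\ve(r)(1+|v|)^\iota,\\
\|h(v)-h(v')\|_p&\le C\ve(r)(1+|v|+|v'|)^\iota|v-v'|^\kappa.
\end{align*}
Let $\pi_l$ round each coordinate down to the lattice
$\Gamma_l=2^{-l}\bbZ^{(i-1)\wp}$, which is a single point if $i=1$. Put $h_0=h$
on $\Gamma_0$, and $h_l=h-h\circ\pi_{l-1}$ on $\Gamma_l$ for $l\ge1$. By
continuity $h(v)=\sum_{l\ge0}h_l(\pi_lv)$. Therefore
\[
|h(v)|\le C(1+|v|)^{\iota+1}H,\quad\text{where}\quad
H=\sum_{l\ge0}\Big(\sum_{z\in\Gamma_l}
\frac{|h_l(z)|^p}{(1+|z|)^{(\iota+1)p}}\Big)^{1/p}.
\]
We have $\|h_l(z)\|_p\le C\ve(r)2^{-l\kappa}(1+|z|)^\iota$, and
$\sum_{z\in\Gamma_l}(1+|z|)^{-p}\le C2^{ld}$ because $p>d$. Thus
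\[
\|H\|_p\le C\ve(r)\sum_{l\ge0}2^{-l(\kappa-d/p)}\le C\ve(r).
\]
Since $\frac1p+\frac{\iota+1}m\le\frac1s$, H\"older's inequality yields
$\|h(V)\|_s\le C\ve(r)$.
\end{proof}

Next we record a covariance inequality. Let $U$ and $U'$ be functions of at most
$4\ell$ of the vectors $X(t)$, bounded by $1$ in absolute value, with Lipschitz
constant $R\ge1$. Suppose that every time occurring in $U'$ exceeds every time
occurring in $U$ by at least $g>0$. Then
\begin{equation}\label{3.6}
|\Cov(U,U')|\le CR/g.
\end{equation}
This is trivial for $g<3$. Otherwise, since $\sum\ve(r)<\infty$, some integer
$r\in[1,g/3]$ has $\ve(r)\le C/g$. Replacing $X$ by $X_r$ changes $U$ and $U'$
in $L^1$ by at most $CR\beta_q(r)\le CR\ve(r)$. After this replacement their
covariance is at most $\varpi_{q,p}(r)$ in absolute value, by (\ref{2.1}).

\begin{proposition}\label{prop3.2}
There are $\theta>0$ and a bounded function $c:\bbZ\to\bbR$ such that for all
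integers $J,L\ge1$ and $1\le a,b\le L$,
\begin{equation}\label{3.7}
\Big\|\frac1J\sum_{j=0}^{J-1}Y_{jL+a}Y_{jL+b}-c(a-b)\Big\|_1\le CJ^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_u(j)=\big(X(q_u(jL+a)),X(q_u(jL+b))\big)$ and
$Z(j)=(Z_1(j),\dots,Z_i(j))$. Then $Y_{jL+a}Y_{jL+b}=\Phi(Z(j))$, where
\[
\Phi(z)=F_i(x_1,\dots,x_i)F_i(y_1,\dots,y_i),\qquad z_u=(x_u,y_u).
\]
If $u\le k$ or $a=b$, then $Z_u(j)$ has the law $\nu_u=\mu_{u(a-b)}$ for every
$j$. In the remaining case put $\nu_u=\mu\times\mu$. Let
$\nu=\nu_1\times\dots\times\nu_i$ and $c(a-b)=\int\Phi\,d\nu$. These numbers are
bounded because all $\bbR^\wp$-marginals of $\nu$ equal $\mu$.

We first treat, in place of $\Phi$, a product $\psi(z)=\prod_u\psi_u(z_u)$ with
$\psi_u(x,y)=\psi_u'(x)\psi_u''(y)$. We assume that the factors $\psi_u'$ and
$\psi_u''$ take values in $[0,1]$ and have Lipschitz constants at most $\wp R$,
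where $R\ge1$. With $\bar\psi_u=\int\psi_u\,d\nu_u$, telescoping gives
\begin{gather*}
\psi(Z(j))-\int\psi\,d\nu=\sum_{u=1}^i\zeta_u(j)\prod_{v>u}\bar\psi_v,\\
\zeta_u(j)=\big(\psi_u(Z_u(j))-\bar\psi_u\big)\prod_{v<u}\psi_v(Z_v(j)).
\end{gather*}
For $j'\ge j+n_0$ write $\zeta_u(j)\zeta_u(j')=UU'$, where
$U'=\psi_u(Z_u(j'))-\bar\psi_u$ and $U$ is the product of the other factors. The
times in $U'$ are at least $q_u(j'L+1)$. Each time in $U$ is at most
$q_u(jL+L)$, or at most $q_{u-1}(j'L+L)$. By monotonicity and (\ref{3.2}), the
gap between the two groups is at least $(j'-j)/2$, and so
$|\Cov(U,U')|\le CR/(j'-j)$.

If $u\le k$ or $a=b$, then $EU'=0$. Otherwise $EU'$ is the covariance of
$\psi_u'$ and $\psi_u''$ evaluated at the two components of $Z_u(j')$. Their
times differ by at least $(j')^\eta$, by (\ref{2.3}), so (\ref{3.6}) gives
$|EU'|\le CR(j')^{-\eta}$. In all cases
$|E\zeta_u(j)\zeta_u(j')|\le CR(j'-j)^{-\eta}$. Since $|\zeta_u|\le1$, summation
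over $j$ and $j'$ gives $E(\sum_{j<J}\zeta_u(j))^2\le CRJ^{2-\eta}$. Hence
\begin{equation}\label{3.8}
\Big\|\frac1J\sum_{j<J}\psi(Z(j))-\int\psi\,d\nu\Big\|_2\le CRJ^{-\eta/2}.
\end{equation}

We pass to $\Phi$ by multilinear interpolation. Let $d'=2i\wp$, and denote the
real coordinates of $z$ by $z^1,\dots,z^{d'}$. The functions
\[
\psi^w(z)=\prod_{l=1}^{d'}\max(0,1-R|z^l-w^l|),\qquad w\in R^{-1}\bbZ^{d'},
\]
are products of the above kind, and their sum is $1$. Put
$\Phi_R=\sum_{|w|\le R}\Phi(w)\psi^w$. If $\psi^w(z)\ne0$, then $|z-w|\le C/R$,
and so by (\ref{2.2}),
\[
|\Phi(z)-\Phi(w)\mathbf 1_{|w|\le R}|
\le|\Phi(z)-\Phi(w)|+|\Phi(w)|\,|w|/R\le CR^{-\kappa}(1+|z|)^{2\iota+1}.
\]
Averaging with the weights $\psi^w(z)$ gives the same bound for
$|\Phi(z)-\Phi_R(z)|$. As $m>2\iota+1$, its integral against $\nu$, or against
the law of $Z(j)$, is at most $CR^{-\kappa}$. Also
$\sum_{|w|\le R}|\Phi(w)|\le CR^{2d'+2\iota}$. Applying (\ref{3.8}) to each
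$\psi^w$, we bound the left side of (\ref{3.7}) by
\[
C(R^{-\kappa}+R^AJ^{-\eta/2}),\qquad A=2d'+2\iota+1.
\]
The choice $R=J^{\eta/(4A)}$ gives (\ref{3.7}) with $\theta=\kappa\eta/(4A)$.
\end{proof}

\section{Concluding the proof via Skorokhod embedding}\label{sec4}

Decreasing $\theta$ if necessary, we assume that $\theta\le1-2/s$. The
inequality of von Bahr and Esseen \cite[Theorem 2]{BE} states that martingale
differences $\xi_j$ satisfy $E|\sum\xi_j|^u\le2\sum E|\xi_j|^u$ for
$1\le u\le2$. With $u=s/2$ it gives, for any $J$ martingale differences,
\begin{equation}\label{4.1}
\Big\|\sum_j\xi_j\Big\|_1\le2J^{1-\theta}\max_j\|\xi_j\|_{s/2}.
\end{equation}
Put $D_n=M_n-M_{n-1}$ and $Q_N=\sum_{n=1}^ND_n^2$. By (\ref{3.1}) and
(\ref{3.3}) we have $\|D_n\|_s\le C$.

\begin{proposition}\label{prop4.1}
There is $\sigma\ge0$ such that $\|Q_N-\sigma^2N\|_1\le CN^{1-\theta/5}$ for all
$N\ge1$.
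\end{proposition}

\begin{proof}
Let $1\le L\le N$ and $J=[N/L]$. Write $\Delta_jM=M_{(j+1)L}-M_{jL}$, and
similarly for $S$ and $Q$. The variables $(\Delta_jM)^2-\Delta_jQ$ are
martingale differences whose norms in $L^{s/2}$ are at most $CL^2$. So by
(\ref{4.1}),
\[
\Big\|Q_{JL}-\sum_{j<J}(\Delta_jM)^2\Big\|_1\le CL^2J^{1-\theta}.
\]
We have $\|\Delta_jM\|_2\le C\sqrt L$ by orthogonality, and
$\|\Delta_jM-\Delta_jS\|_2\le C$ by (\ref{3.3}). Hence
\[
\Big\|\sum_{j<J}(\Delta_jM)^2-\sum_{j<J}(\Delta_jS)^2\Big\|_1\le CJ\sqrt L.
\]
Put $\Sigma_L=L^{-1}\sum_{a,b=1}^Lc(a-b)$. Expanding the squares and using
(\ref{3.7}), we get
\[
\Big\|\sum_{j<J}(\Delta_jS)^2-JL\Sigma_L\Big\|_1\le CL^2J^{1-\theta}.
\]
Finally, $\|Q_N-Q_{JL}\|_1+(N-JL)|\Sigma_L|\le CL^2$. Together these bounds give
\begin{equation}\label{4.2}
\|Q_N/N-\Sigma_L\|_1\le C(L^{-1/2}+L^2N^{-\theta}).
\end{equation}
Apply this to $L$ and to $L'\ge L$, and let $N\to\infty$. We obtain
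$|\Sigma_L-\Sigma_{L'}|\le CL^{-1/2}$, so $\Sigma_L$ is within $CL^{-1/2}$ of a
limit $\Sigma$. Taking $L=\lceil N^{2\theta/5}\rceil$ in (\ref{4.2}) gives
$\|Q_N/N-\Sigma\|_1\le CN^{-\theta/5}$. Since $Q_N\ge0$, we have
$\Sigma=\sigma^2$ for some $\sigma\ge0$.
\end{proof}

Because $EQ_N=EM_N^2$, Proposition \ref{prop4.1} and (\ref{3.3}) show that
$ES_N^2/N\to\sigma^2$. Thus the limit $\sigma_i^2$ in Theorem \ref{thm2.2}
exists and equals $\sigma^2$.

We now apply the Skorokhod embedding theorem for square integrable martingales
(\cite[Theorem 4.3]{St2}, \cite[Theorem A.1]{HH}). It provides a probability
space with a standard Brownian motion $W$, a filtration $(\cA_n)$, and random
times $T_n=\tau_1+\dots+\tau_n$ with $\tau_n\ge0$, such that $(W(T_n))_{n\ge0}$
has the law of $(M_n)_{n\ge0}$. Moreover, $\tau_n$ and
$D_n'=W(T_n)-W(T_{n-1})$ are $\cA_n$-measurable, and
\[
E(\tau_n|\cA_{n-1})=E((D_n')^2|\cA_{n-1}),\qquad
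E\tau_n^{s/2}\le C E|D_n'|^s.
\]
So the variables $\tau_n-(D_n')^2$ are martingale differences bounded in
$L^{s/2}$. By (\ref{4.1}) and Proposition \ref{prop4.1},
\begin{equation}\label{4.3}
E|T_N-\sigma^2N|\le CN^{1-\theta/5}.
\end{equation}
We can realize $(W,(T_n))$ on $\Omega\times[0,1]$ so that $W(T_n)=M_n$ a.s. for
all $n$. For this, use the second coordinate to sample from the conditional law
of $(W,(T_n))$ given $(W(T_n))_n$, evaluated at $(M_n)_n$. This is the standard
transfer argument \cite[Theorem 6.10]{Ka}.

Let $\Lambda=\lceil15/\theta\rceil$ and $N_l=l^\Lambda$. By (\ref{4.3}),
\[
\sum_l l^{1-\Lambda}E|T_{N_l}-\sigma^2N_l|\le C\sum_l l^{-2}<\infty,
\]
so $T_{N_l}-\sigma^2N_l=o(l^{\Lambda-1})$ a.s. Since $T_N$ is nondecreasing and
$N_{l+1}-N_l=O(l^{\Lambda-1})$, it follows that
$T_N-\sigma^2N=O(N^{1-1/\Lambda})$ a.s.

Put $\alpha=1/(6\Lambda)$. Almost surely, for all large $N$, the deterministic
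interval
\[
I_N=\{u\ge0:\ |u-\sigma^2N|\le N^{1-3\alpha}\}
\]
contains $T_N$ and also $\sigma^2t$ for every $t\in[N,N+1)$. By the reflection
principle, the oscillation of $W$ on $I_N$ exceeds $N^{\frac12-\alpha}$ with
probability at most $4\exp(-N^\alpha/16)$. The Borel--Cantelli lemma therefore
gives
\begin{equation}\label{4.4}
M_{[t]}-W(\sigma^2t)=O(t^{\frac12-\alpha})\quad\text{a.s.}
\end{equation}
Also $\alpha\le\theta/90<\frac12-\frac1s$, so by (\ref{3.3}),
\[
\sum_nP\{|S_n-M_n|>n^{\frac12-\alpha}\}\le C\sum_nn^{-s(\frac12-\alpha)}<\infty.
\]
Hence (\ref{4.4}) remains true with $S_{[t]}=\Xi_i(t)$ in place of $M_{[t]}$.

Set $B_i(t)=\sigma^{-1}W(\sigma^2t)$ if $\sigma>0$, and $B_i=W$ if $\sigma=0$.
In both cases $B_i$ is a standard Brownian motion and
$\sigma B_i(t)=W(\sigma^2t)$, which gives (\ref{2.6}). To treat all $i$
together, use the $i$-th coordinate of $[0,1]^\ell$ for $\Xi_i$ and take the
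smallest of the $\ell$ exponents $\alpha$. This proves Theorem \ref{thm2.2}.
\qed

\begin{thebibliography}{Ki3}

\bibitem[BE]{BE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th
absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist.
36 (1965), 299--303.

\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam.
Systems 7 (1987), 337--349.

\bibitem[Eb]{Eb} E. Eberlein, \emph{On strong invariance principles under
dependence assumptions}, Ann. Probab. 14 (1986), 260--270.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Nonconventional ergodic averages}, Proc.
Sympos. Pure Math. 50 (1990), 43--56.

\bibitem[Go]{Go} M. I. Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem[Ha]{Ha} Y. Hafouta, \emph{Nonconventional moderate deviations theorems
and exponential concentration inequalities}, arXiv:1805.00849.

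\bibitem[HK]{HK} Y. Hafouta and Yu. Kifer, \emph{Berry--Esseen type estimates
for nonconventional sums}, arXiv:1503.07558.

\bibitem[HH]{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, New York, 1980.

\bibitem[Ka]{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd
ed., Springer, New York, 2002.

\bibitem[Ki1]{Ki1} Yu. Kifer, \emph{A strong invariance principle for
nonconventional sums}, Probab. Theory Related Fields 155 (2013), 463--486;
arXiv:1012.2798. Statements are quoted from the preprint.

\bibitem[Ki2]{Ki2} Yu. Kifer, \emph{Strong approximations for nonconventional
sums and almost sure limit theorems}, Stochastic Process. Appl. 123 (2013),
2286--2302; arXiv:1209.1792.

\bibitem[Ki3]{Ki3} Yu. Kifer, \emph{A nonconventional strong law of large
numbers and fractal dimensions of some multiple recurrence sets},
arXiv:1012.2799.

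\bibitem[KV]{KV} Yu. Kifer and S. R. S. Varadhan, \emph{Nonconventional limit
theorems in discrete and continuous time via martingales}, Ann. Probab. 42
(2014), 649--688; arXiv:1012.2223.

\bibitem[PS]{PS} W. Philipp and W. Stout, \emph{Almost sure invariance
principles for partial sums of weakly dependent random variables}, Mem. Amer.
Math. Soc. 161 (1975).

\bibitem[St1]{St1} V. Strassen, \emph{An invariance principle for the law of the
iterated logarithm}, Z. Wahrsch. Verw. Gebiete 3 (1964), 211--226.

\bibitem[St2]{St2} V. Strassen, \emph{Almost sure behavior of sums of
independent random variables and martingales}, Proc. Fifth Berkeley Sympos.
Math. Statist. Probab., vol. II, part 1 (1967), 315--343.

\bibitem[Vo]{Vo} D. Voln\'y, \emph{Martingale approximation of non-stationary
stochastic processes}, arXiv:2311.03134.

\end{thebibliography}
\end{document}
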